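\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hred}{\widetilde{H}}
\DeclareMathOperator{\V}{V}
\DeclareMathOperator{\reg}{reg}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Characteristic-dependent Betti numbers]
{The exact range of characteristic-dependence of Betti numbers of graph ideals.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a flag complex whose $d$th integral homology has torsion has at least $2d+9$ vertices, and we list all the complexes which attain this bound. There are four for $d=1$ and six for every $d\geq 2$. They are iterated suspensions of Katzman's four complexes with $11$ vertices and of two further complexes with $13$ vertices. The best previous bound was $d+10$.

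It follows that the Betti number $\beta_{i,j}$ of some graph ideal depends on the ground field if and only if $i+2\leq j\leq 2i-5$ and $(i,j)\neq(7,9),(8,10)$. On the line $j=2i-5$ only characteristic $2$ is exceptional, and the discrepancy counts certain induced subgraphs.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\bf Introduction}

Let $K$ be a field and let $G$ be a finite simple graph. The graph ideal $I(G)$ is generated by the products of adjacent vertices in the polynomial ring $R$ over $K$ whose variables are the vertices of $G$. The quotient $R/I(G)$ is the Stanley-Reisner ring of the complex $\Delta(G)$ of independent sets of $G$, and the complexes $\Delta(G)$ are exactly the flag complexes. We write $\beta^K_{i,j}(G)$ for the $i$th Betti number of degree $j$ of $R/I(G)$. These numbers can vary with $K$, because the integral homology of a flag complex can have torsion.

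Terai and Hibi \cite{TH} proved that the third and fourth Betti numbers are the same over all fields. Katzman \cite{K} proved this for the fifth and sixth, and for $\beta_{i,j}$ with $j\geq 2i-1$. With the help of a computer he also showed that torsion needs $11$ vertices, and that exactly four graphs with $11$ vertices produce it. We call these $\Lambda_1,\dots,\Lambda_4$; their edges are listed in the appendix of \cite{K}. Adamaszek \cite{A3} extended the classification of torsion in the first homology to $12$ vertices. Recently Javadekar \cite{J} showed that torsion in the $d$th homology needs at least $d+10$ vertices, and so settled the case of the seventh Betti number, which \cite{K} had left open.

The aim of this paper is to find the exact number of vertices, and all the minimal examples, in every dimension. Below, $\sqcup$ denotes disjoint union and $tK_2$ is the graph consisting of $t$ disjoint edges.

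\begin{thm}\label{main}
Let $d\geq 1$ and let $G$ be a graph with $n$ vertices.
\begin{enumerate}
\item[(a)] If $n\leq 2d+8$ then $\Hred_d(\Delta(G);\Z)$ is torsion-free.
\item[(b)] If $n=2d+9$ then $\Hred_d(\Delta(G);\Z)$ has torsion if and only if $G$ is isomorphic to one of
\begin{gather*}
\Lambda_k\sqcup(d-1)K_2\quad(1\leq k\leq 4),\\
\Gamma\sqcup(d-2)K_2,\qquad \Gamma'\sqcup(d-2)K_2\qquad(d\geq 2),
\end{gather*}
where $\Gamma$ and $\Gamma'$ are the connected graphs with $13$ vertices defined in section \ref{minimal}. In each case the torsion subgroup is $\Z/2\Z$.
\end{enumerate}
\end{thm}

This determines all the positions in the Betti diagram at which the ground field can matter (Theorem \ref{positions}). It also describes the dependence on the boundary of that region (Corollary \ref{boundary}).

The proof of (a) uses no computer calculation. In particular it gives a proof by hand of Katzman's theorem on graphs with at most $10$ vertices. For (b) we quote one computer result, namely the case $d=1$: the $\Lambda_k$ are the only graphs with $11$ vertices for which $\Hred_1(\Delta(G);\Z)$ has torsion, and each $\Delta(\Lambda_k)$ is homotopy equivalent to the real projective plane (\cite{K} and \cite{A3}).

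As in \cite{K}, \cite{A3} and \cite{J}, we start from the fact that the links of vertices in a minimal example have non-zero homology. We then add and delete edges in a way which preserves the torsion, and study an example with as few edges as possible. These moves are a variant, in a single homological degree, of Adamaszek's removal of isolating edges \cite{A1}. We also use Barmak's star clusters \cite{B}, and we detect homology classes by means of maximal faces, as is done in \cite{A2}.

We shall use the following notation. The number of vertices of $G$ is $|G|$, the set of neighbours of $v$ is $N(v)$, and $N[v]=N(v)\cup\{v\}$. For a set $S$ of vertices, $G-S$ is the subgraph induced on the remaining ones. For distinct vertices $u,v$, adjacent or not, we put
$$G_v=G-N[v],\qquad G_{uv}=G-(N[u]\cup N[v]).$$
The path and the cycle with $n$ vertices are $P_n$ and $C_n$. We often identify an edge with its two vertices. It is convenient to index homology by the cardinality of faces:
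$$h_s(G)=\Hred_{s-1}(\Delta(G);\Z).$$
Thus $h_0$ of the empty graph is $\Z$, and $h_0$ and $h_1$ are always torsion-free.

\section{Exact sequences and graphs with few vertices.}\label{tools}

The long exact sequence of the pair $(\Delta(G),\Delta(G-v))$ reads
\begin{equation}\label{vertex}
\dots\to h_s(G_v)\to h_s(G-v)\to h_s(G)\to h_{s-1}(G_v)\to\cdots
\end{equation}
If $u$ and $v$ are not adjacent, that of the pair $(\Delta(G),\Delta(G+uv))$ reads
\begin{equation}\label{edge}
\dots\to h_{s-1}(G_{uv})\to h_s(G+uv)\to h_s(G)\to h_{s-2}(G_{uv})\to\cdots
\end{equation}
(cf.~Propositions 3.1 and 3.4 in \cite{A1}.)

The complex of a disjoint union is the join of the complexes of its parts. So a graph with an isolated vertex has no homology, and $h_s(G\sqcup K_2)\cong h_{s-1}(G)$. If $v$ is adjacent to a vertex of degree $1$, then (\ref{vertex}) gives $h_s(G)\cong h_{s-1}(G_v)$. Notice also that for $M=sK_2$ and $S\subseteq\V(M)$,
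\begin{equation}\label{matching}
h_{s-k}(M-S)\neq 0\iff S\text{ is a union of exactly $k$ edges of }M.
\end{equation}

\begin{thm}[Lemma 3.2 and Theorem 3.5 in \cite{B}]\label{barmak}
Let $G$ be a graph.
\begin{enumerate}
\item[(a)] If $A$ is a non-empty independent set, the union of the stars in $\Delta(G)$ of the vertices of $A$ is contractible.
\item[(b)] If $N(v)$ is non-empty and independent, $\Delta(G)$ is homotopy equivalent to the suspension of $\bigcup_{a\in N(v)}\Delta(G_{va})$.
\end{enumerate}
\end{thm}

Part (a) of the next lemma is well known (see \cite{TH} and \cite{K}.)

\begin{lem}\label{small}
Assume that $h_s(H)\neq 0$.
\begin{enumerate}
\item[(a)] $|H|\geq 2s$, and equality implies that $H=sK_2$.
\item[(b)] If $|H|=2s+1$, then either $H-w=sK_2$ for some vertex $w$, or $H=C_5\sqcup(s-2)K_2$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph $H$ has no isolated vertices. By (\ref{vertex}), every vertex $w$ satisfies $h_s(H-w)\neq0$ or $h_{s-1}(H_w)\neq 0$. By induction on $|H|$, this gives $|H|\geq 2s+1$ or $|H|\geq 2s-1+\deg w$. Hence $|H|\geq 2s$, and if equality holds all degrees are $1$.

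To prove (b), assume that no $H-w$ is $sK_2$. Then $h_{s-1}(H_w)\neq0$ for all $w$. So all degrees are at most $2$, and $H_w=(s-1)K_2$ whenever $\deg w=2$. As $|H|$ is odd, some component $C$ is a path or a cycle with at least three vertices. Pick $w\in C$ of degree $2$ such that $C_w$ is empty or connected. Then $C_w$ is empty or an edge, and all other components of $H$ are edges. Thus $C$ is $P_3$, $C_3$, $P_5$ or $C_5$, and our assumption rules out the first three.
\end{proof}

\begin{lem}\label{pentagons}
Let $H$ be a disjoint union of edges, triangles and pentagons, with independence number $t$. Let $S_1,\dots,S_k$ be at most four sets of vertices with $h_{t-1}(H-S_i)\neq0$. Then every non-zero $(t-1)$-cycle of $\Delta(H)$ with coefficients in a field involves a face which meets all the $S_i$.
\end{lem}
\begin{proof}
By the K\"unneth formula, for each $i$ one of two things happens. Either $S_i$ contains a component which is an edge or a triangle, or $h_1(C-S_i)\neq 0$ for some pentagon $C$ of $H$.

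In the first case $S_i$ meets every maximal face of $\Delta(H)$. In the second case $C-S_i$ is $P_2$ or $P_3$. Then $S_i$ contains two adjacent vertices of $C$, and so it meets at least four of the five maximal faces of $\Delta(C)$. Since $k\leq 4$, we can choose a maximal face $F_C$ of $\Delta(C)$ for every pentagon $C$ so that each $S_i$ of the second kind meets some $F_C$.

A non-zero $(t-1)$-cycle is the join of the fundamental cycles of the circles $\Delta(C)$ with a non-zero cycle on the remaining components. Hence it involves a face which contains all the $F_C$.
\end{proof}

\section{Critical graphs and idle pairs.}\label{critical}

We shall prove Theorem \ref{main} by induction on the difference $|G|-2s$. From now until the end of section \ref{bound} we fix an integer $0\leq e\leq 7$ and assume that
\begin{equation}\label{hyp}
h_t(H)\text{ is torsion-free whenever }|H|-2t<e.
\end{equation}
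For $e=0$ this holds by Lemma \ref{small}.

Call $G$ \emph{critical} if $|G|=2s+e$, the group $h_s(G)$ has torsion, and no component of $G$ is an edge. Necessarily $s\geq2$. Any graph with the first two properties becomes critical, with a smaller or equal $s$, once we discard the components which are edges. In what follows, $s$ always denotes the integer attached in this way to the critical graph $G$.

By (\ref{hyp}), for a critical graph $G$ the group $h_s(G-v)$ is torsion-free for all $v$, and $h_{s-1}(G_v)$ is torsion-free whenever $\deg v\geq 2$.

\begin{lem}\label{degree3}
Let $G$ be critical.
\begin{enumerate}
\item[(a)] For every edge $uv$, the vertex $u$ has a neighbour outside $N[v]$.
\item[(b)] All vertices have degree at least $3$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that $N[u]\subseteq N[v]$. Then $\deg v\geq 2$, since $uv$ is not a component. The complex $\Delta(G_v)$ lies in the star of $u$ in $\Delta(G-v)$, so the map $h_s(G_v)\to h_s(G-v)$ vanishes. Now (\ref{vertex}) shows that $h_s(G)$ is torsion-free, a contradiction.

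There are no isolated vertices, and by (a) there are no vertices of degree $1$. Assume that $N(v)=\{a,b\}$. By (a), $a$ and $b$ are not adjacent. Form $H$ from $G_v$ by deleting the common neighbours of $a$ and $b$, and joining each remaining neighbour of $a$ to each remaining neighbour of $b$. Then $\Delta(H)=\Delta(G_{va})\cup\Delta(G_{vb})$, so Theorem \ref{barmak}(b) gives $h_s(G)\cong h_{s-1}(H)$. As $|H|\leq|G|-3$, this contradicts (\ref{hyp}).
\end{proof}

Once a vertex $v$ has been fixed, we write $S_a=N(a)-N[v]$ for $a\in N(v)$. This is a non-empty set of vertices of $G_v$, and $G_{va}=G_v-S_a$. We say that $a$ \emph{covers} a face $F$ of $\Delta(G_v)$ if $F\cap S_a=\emptyset$.

\begin{lem}\label{cover}
Let $v$ be a vertex of a critical graph $G$. There exist a prime $p$ and a class in $h_s(G_v)$, not divisible by $p$, such that every cycle $z$ representing it has the following properties.
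\begin{enumerate}
\item[(a)] Every maximal face of $\Delta(G_v)$ whose coefficient in $z$ is prime to $p$ is covered by a neighbour of $v$.
\item[(b)] No independent set of neighbours of $v$ covers all the faces in $z$.
\end{enumerate}
In particular, $h_s(G_v)\neq0$ and $\deg v\leq e-1$.
\end{lem}
\begin{proof}
Since $h_{s-1}(G_v)$ is torsion-free, (\ref{vertex}) shows that the cokernel of $\varphi:h_s(G_v)\to h_s(G-v)$ has torsion. So there are a prime $p$ and classes $\gamma,\eta$ with $\varphi(\gamma)=p\eta$ and $\eta$ outside the image of $\varphi$. As $h_s(G-v)$ is torsion-free, $\varphi(\gamma)\neq0$ and $\gamma$ is not divisible by $p$.

Let $z$ represent $\gamma$. It is a boundary modulo $p$ in $\Delta(G-v)$. An uncovered maximal face of $\Delta(G_v)$ is maximal in $\Delta(G-v)$, so it occurs in no boundary. This proves (a). If (b) failed, Theorem \ref{barmak}(a) applied to $G-v$ would give $\varphi(\gamma)=0$. The bound on the degree follows from Lemma \ref{small}(a).
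\end{proof}

Call a pair $\{u,v\}$ of distinct vertices of a critical graph \emph{idle} if $h_{s-1}(G_{uv})=0$. To \emph{switch} a pair is to delete the edge $uv$ if it is present, and to add it otherwise. Switching does not change $G_{uv}$.

\begin{lem}\label{switch}
Switching an idle pair of a critical graph $G$ gives a critical graph, and does not change the torsion subgroup of $h_s$.
\end{lem}
\begin{proof}
Lemma \ref{degree3} implies that $N[u]\cup N[v]$ has at least five vertices. So $h_{s-2}(G_{uv})$ is torsion-free by (\ref{hyp}), and (\ref{edge}) identifies the two torsion subgroups. All degrees in the new graph are at least $2$, so none of its components is an edge.
\end{proof}

Successive switches of idle pairs thus define an equivalence relation on critical graphs. The \emph{slack} of $G$ is its number of edges minus the least number of edges of an equivalent graph. If $k$ idle edges can be deleted from $G$ one after another, its slack is at least $k$.

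\begin{lem}\label{two}
Let $va$ and $vb$ be distinct idle edges of a critical graph $G$. If $a$ and $b$ are adjacent, or if $h_{s-2}(G_v-S_a-S_b)=0$, then $vb$ is idle in $G-va$.
\end{lem}
\begin{proof}
Put $X=(G-va)_{vb}$. If $a$ and $b$ are adjacent then $X=G_{vb}$. Otherwise $X-a=G_{vb}$ and $X_a=G_v-S_a-S_b$, and (\ref{vertex}) gives $h_{s-1}(X)=0$.
\end{proof}

\section{Vertices of large degree.}\label{large}

In this section we show that a vertex of degree $e-1$ or $e-2$ forces a critical graph to have superfluous edges.

\begin{lem}\label{top}
If a critical graph $G$ has a vertex $v$ of degree $e-1$, then its slack is at least $2$. If $s\geq3$, its slack is at least $3$.
\end{lem}
\begin{proof}
Lemmas \ref{cover} and \ref{small} show that $M=G_v$ is $sK_2$. The maximal faces of the sphere $\Delta(M)$ are the \emph{transversals}, which contain one vertex from each edge. By (\ref{matching}), an edge $va$ is idle unless $S_a$ is an edge of $M$.

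The cycle $z$ of Lemma \ref{cover} is a multiple, prime to $p$, of the fundamental cycle. So every transversal is covered. Let $U$ be the set of neighbours $a$ of $v$ which cover some transversal, i.e., for which $S_a$ contains no edge. By Lemma \ref{cover}(b), $U$ contains adjacent vertices $u$ and $u'$. By Lemma \ref{two} we can delete $vu$ and then $vu'$, so the slack is at least $2$.

Assume now that $s\geq 3$ and that the slack is $2$. We claim:
\begin{quote}
$(*)$ if $a\in N(v)-\{u,u'\}$ and $S_a$ is not an edge, then $S_a\cup S_u$ or $S_a\cup S_{u'}$ is a union of two edges of $M$.
\end{quote}
Otherwise, by Lemma \ref{two} and (\ref{matching}), both $vu$ and $vu'$ are idle in $G-va$. Another application of Lemma \ref{two} then allows us to delete all three edges, a contradiction.

Let $U_1$ consist of $u$ and all $a\in U$ for which $S_a\cup S_u$ is a union of two edges. Define $U_2$ similarly with $u'$. By $(*)$ we have $U=U_1\cup U_2$. There are two possibilities for $U_1$.
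\begin{itemize}
\item $U_1=\{u\}$. Then $U_1$ covers a proportion $2^{-|S_u|}\leq 1/2$ of the transversals, with equality only when $|S_u|=1$.
\item $U_1\neq\{u\}$. Then $S_u$ consists of one vertex from each of two edges, and every other $S_a$ with $a\in U_1$ consists of the two opposite vertices. So $U_1$ covers exactly half of the transversals.
\end{itemize}
The same applies to $U_2$. Hence $U_1$ and $U_2$ cover complementary halves. In both cases, membership in the half covered by $U_1$ depends on the choice of vertex in precisely those edges which $S_u$ meets, and there are at most two of these. It follows that $S_u$ and $S_{u'}$ meet the same edges.

Since $s\geq3$, some edge $xy$ of $M$ is disjoint from $S_u\cup S_{u'}$. By Lemma \ref{degree3}(a), there is an $a\in N(v)$ with $x\in S_a$ and $y\notin S_a$. This contradicts $(*)$.
\end{proof}

\begin{lem}\label{next}
Let $G$ be a critical graph with a vertex $v$ of degree $e-2$.
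\begin{enumerate}
\item[(a)] If $s=2$ and $e\leq6$, the slack of $G$ is at least $1$.
\item[(b)] If $s\geq 3$, the slack of $G$ is at least $2$.
\end{enumerate}
\end{lem}
\begin{proof}
The graph $H=G_v$ has $2s+1$ vertices and $h_s(H)\neq0$. Assume first that $H-w=sK_2$ for some $w$ whose set of neighbours in $H$ is not an edge. By (\ref{matching}) the pair $\{v,w\}$ is idle. Both statements then follow by applying Lemma \ref{top} to $G+vw$.

By Lemma \ref{small}(b), in the remaining cases $H$ is $C_3\sqcup(s-1)K_2$ or $C_5\sqcup(s-2)K_2$. Its independence number is $s$. Take $p$ and $z$ as in Lemma \ref{cover}, and notice that $z\neq0$ modulo $p$.

(a) If the slack is $0$, then $h_{s-1}(H-S_a)\neq 0$ for each of the at most four neighbours $a$ of $v$. Lemma \ref{pentagons} gives an uncovered face in $z$ modulo $p$, contrary to Lemma \ref{cover}(a).

(b) Assume that the slack is at most $1$. Since $s\geq3$, we can write $H=xy\sqcup H'$ for an edge $xy$. Then $z$ is the join of $x-y$ with a cycle $z'$ of $\Delta(H')$. By Lemma \ref{degree3}(a) there are $a,a'\in N(v)$ with
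$$S_a\cap\{x,y\}=\{x\},\qquad S_{a'}\cap\{x,y\}=\{y\}.$$
Both $H-S_a$ and $H-S_{a'}$ have isolated vertices, so $va$ and $va'$ are idle. We cannot delete two edges, so Lemma \ref{two} gives $h_{s-2}(H'-P)\neq0$, where $P=(S_a\cup S_{a'})-\{x,y\}$.

Let $b$ be one of the other neighbours of $v$; there are at most three of them. If $vb$ is idle, Lemma \ref{two} shows that neither $H-S_a-S_b$ nor $H-S_{a'}-S_b$ has an isolated vertex, whence $x,y\in S_b$. If $vb$ is not idle, then either $x,y\in S_b$, or $x,y\notin S_b$ and $h_{s-2}(H'-S_b)\neq0$.

Apply Lemma \ref{pentagons} to $H'$, with the set $P$ and those $S_b$ which avoid $x$ and $y$. We obtain a face $F$ in $z'$ modulo $p$ which meets all these sets. By symmetry we may assume that $F$ meets $S_a$. Then $F\cup\{y\}$ is an uncovered face in $z$ modulo $p$, contrary to Lemma \ref{cover}(a).
\end{proof}

\begin{cor}\label{degrees}
Let $G$ be critical with slack $0$, and assume that $s\geq3$ or $e\leq 6$. Then all degrees lie between $3$ and $e-3$. Consequently $e\in\{6,7\}$ and $G$ has a vertex of degree $e-3$.
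\end{cor}
\begin{proof}
Combine Lemmas \ref{degree3}, \ref{cover}, \ref{top} and \ref{next}. When $e=7$ the number of vertices is odd, so not all degrees are $3$.
\end{proof}

\section{The lower bound.}\label{bound}

Let $\Theta_0$ be the cycle on $\Z/8\Z$ with edges $\{j,j+1\}$. Let $\Theta_1$ be obtained from it by adding the chord $\{0,4\}$, and $\Theta_2$ by adding both $\{0,4\}$ and $\{1,5\}$.

\begin{prop}\label{links}
Let $G$ be critical with slack $0$ and $s\geq 3$, and let $v$ be a vertex of degree $e-3$. Then no pair containing $v$ is idle, $s=3$, and $G_v$ is isomorphic to $\Theta_0$, $\Theta_1$ or $\Theta_2$.
\end{prop}
\begin{proof}
No edge of $G$ is idle. If a non-edge $vw$ were idle, $G+vw$ would have slack $1$ and a vertex of degree $e-2$, contrary to Lemma \ref{next}(b). Hence $H=G_v$, which has $2s+2$ vertices, satisfies
$$h_{s-1}(H_w)\neq0\quad(w\in H),\qquad h_{s-1}(H-S_a)\neq0\quad(a\in N(v)).$$
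In the rest of the proof, degrees are taken in $H$. By Lemma \ref{small}(a) they are at most $3$, and $H_w=(s-1)K_2$ when $\deg w=3$.

There are no vertices of degree $0$, as $h_s(H)\neq0$. Assume that $y$ has a single neighbour $x$ in $H$. If $x$ has another neighbour $w$ in $H$, then $y$ is isolated in $H_w$. If not, Lemma \ref{degree3}(a) gives $a\in N(v)$ for which $y$ is isolated in $H-S_a$. Both are impossible, so all degrees are $2$ or $3$.

\medskip
\noindent\emph{\underline{Case I}: all degrees are $2$.}
Lemma \ref{small}(b) applies to every $H_w$. It shows that $H_w$ contains at most one cycle, which must be a triangle or a pentagon. So if $H$ is disconnected, it is $C_3\sqcup C_5$ with $s=3$ or $C_5\sqcup C_5$ with $s=4$. As $v$ has at most four neighbours, Lemma \ref{pentagons} contradicts Lemma \ref{cover}(a). If $H$ is connected, then $H_w=P_{2s-1}$. Lemma \ref{small}(b) forces $s=3$, and so $H\cong\Theta_0$.

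\medskip
\noindent\emph{\underline{Case II}: some vertex $w$ has degree $3$.}
Let $B=\{b_1,b_2,b_3\}$ be its set of neighbours in $H$. Each vertex of $H_w=(s-1)K_2$ has a neighbour in $B$, and each $b_i$ has at most two neighbours in $H_w$. Hence $s\leq4$. If $s=4$, then $B$ is independent and the $b_i$ have three disjoint pairs of neighbours in $H_w$. Then $b_1$ has degree $3$, while $b_2$ has two neighbours in $H_{b_1}$, which is impossible. So $s=3$.

Let $E_1=x_1y_1$ and $E_2=x_2y_2$ be the edges of $H_w$, and let $B_i\subseteq B$ be the set of vertices with a neighbour in $E_i$. We have $|B_i|\geq2$. Indeed, if $B_1=\{b_1\}$, then $b_1$ has neighbours $w,x_1,y_1$. So $H_{b_1}$, which consists of $b_2,b_3$ and $E_2$, is $2K_2$. This leaves $E_2$ with no neighbours in $B$.

We shall use the following observation, where $\{i,j\}=\{1,2\}$:
\begin{quote}
$(**)$ if $x\in E_i$ and $B-N(x)\subseteq B_j$, then $H_x$ is a pentagon.
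\end{quote}
To see this, notice that $H_x$ consists of $w$, $E_j$ and at most two vertices of $B$. By Lemma \ref{small} it is a pentagon or contains an induced $2K_2$. Such a $2K_2$ cannot contain $w$ together with two vertices of $B$. So it contains $E_j$ and a vertex of $B-N(x)$ outside $B_j$, and there is no such vertex.

Assume that one of $B_1,B_2$ is all of $B$, say $B_2=B$. Then $H_{x_1}$ and $H_{y_1}$ are pentagons. So $x_1$ and $y_1$ have one neighbour each in $B$, say $b_1$ and $b_2$ respectively. Up to exchanging $x_2$ and $y_2$, the two pentagons show that $x_2$ is adjacent to $b_3$, and $y_2$ to $b_1$ and $b_2$. Now $b_1$ and $b_2$ have degree $3$, and all edges are determined. The graph $H$ is the cycle $b_1,w,b_3,x_2,y_2,b_2,y_1,x_1$ with chords $b_1y_2$ and $wb_2$, so $H\cong\Theta_2$.

Assume finally that $|B_1|=|B_2|=2$. If $B_1=B_2$, both of its vertices have degree $3$ and the third vertex of $B$ has degree $1$. So we may take $B_1=\{b_1,b_3\}$ and $B_2=\{b_2,b_3\}$, with the neighbours of $b_3$ being $w,x_1,x_2$. Then $y_1b_1$ and $y_2b_2$ are edges. Since $H_{b_3}=2K_2$, the pair $b_1b_2$ is not an edge, and by $(**)$ neither is $x_1b_1$ or $x_2b_2$. The graph $H$ is the cycle $w,b_1,y_1,x_1,b_3,x_2,y_2,b_2$ with the chord $wb_3$, so $H\cong\Theta_1$.
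\end{proof}

\begin{prop}\label{partition}
Under the hypotheses of Proposition \ref{links} we have $e=7$. The four sets $S_a$ partition the vertices of $G_v$ into pairs, and $N(v)$ is not independent.
\end{prop}
\begin{proof}
Identify $H=G_v$ with one of the graphs $\Theta_k$, and call the pairs $\{j,j+4\}$ \emph{antipodal}. The eight triangles
$$T_i=\{i,i+3,i+5\},\qquad i\in\Z/8\Z,$$
are maximal faces of $\Delta(H)$. They form an annulus with boundary circles $0,2,4,6$ and $1,3,5,7$. The complex $\Sigma=\Delta(\Theta_2)$ is the $2$-sphere obtained by adding the triangles $026$, $246$, $137$ and $357$.

Let $S$ be a set of vertices containing no antipodal pair. Then the inclusion $\Delta(\Theta_2-S)\subseteq\Delta(H-S)$ is an isomorphism on homology. This follows from (\ref{edge}): when the chord $\{0,4\}$ or $\{1,5\}$ is added, the relevant graph $G_{uv}$ is $\{2,6\}-S$ or $\{3,7\}-S$, which is non-empty and has no edges. Taking $S=\emptyset$, we see that the cycle $z$ of Lemma \ref{cover} can be taken to be a multiple, prime to $p$, of the fundamental cycle of $\Sigma$. So every $T_i$ is covered.

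Let $a\in N(v)$. We know that $1\leq|S_a|\leq3$ and $h_2(H-S_a)\neq0$.

If $S_a$ contains $\{j,j+4\}$, then $a$ can only cover $T_{j+2}$ and $T_{j+6}$. These two triangles contain the other six vertices, so $a$ covers both only when $S_a=\{j,j+4\}$.

If $S_a$ contains no antipodal pair, then $h_2(\Theta_2-S_a)\neq0$. By Alexander duality in $\Sigma$, the subcomplex induced on $S_a$ is disconnected. Hence $S_a$ is of the form $\{j,j+1\}$ or $\{j,j+1,j+2\}$. In the first case $a$ covers just $T_{j-1}$ and $T_{j+2}$, and in the second it covers no $T_i$.

So each neighbour of $v$ covers at most two of the eight triangles. It follows that $\deg v=4$, i.e., $e=7$. Moreover each $S_a$ is a consecutive or antipodal pair, and each $T_i$ is covered exactly once.

Assume that two of the $S_a$ share a vertex. Rotating the labels, which permutes the $T_i$, we may take it to be $0$. The pairs $\{0,1\}$, $\{7,0\}$ and $\{0,4\}$ cover the triangles with indices $\{2,7\}$, $\{1,6\}$ and $\{2,6\}$ respectively. So the two sets are $\{0,1\}$ and $\{7,0\}$, and the other two neighbours must cover the indices $0,3,4,5$. This is impossible, because two indices covered by the same neighbour differ by $\pm3$ or $4$.

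Thus the $S_a$ are disjoint. Every set of three vertices avoids one of them, so $N(v)$ covers all faces of $z$. By Lemma \ref{cover}(b), $N(v)$ is not independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Since $\Hred_d$ corresponds to $h_{d+1}$, we must show that (\ref{hyp}) holds for $e=7$. By induction it is enough to show that, if $e\leq 6$ and (\ref{hyp}) holds, there are no critical graphs.

If there is one, there is a critical graph $G$ with slack $0$. By Corollary \ref{degrees}, $e=6$ and all vertices have degree $3$. Proposition \ref{partition} excludes $s\geq3$, so $s=2$ and $|G|=10$.

Two triangles in $G$ with a common vertex would share an edge. The two ends $u,v$ of that edge would satisfy $N[u]=N[v]$, contrary to Lemma \ref{degree3}(a). So the triangles of $G$ are disjoint, and some vertex lies in none of them. By Theorem \ref{barmak}(b), $\Delta(G)$ is homotopy equivalent to a suspension, and its first homology $h_2(G)$ is free. This is a contradiction.
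\end{proof}

\section{The minimal graphs with torsion.}\label{minimal}

We now know that (\ref{hyp}) holds for $e=7$, and we take $e=7$ throughout this section.

The vertices of $\Gamma$ are the four elements of a set $W$, its six subsets of size $2$, and its three partitions $v_1,v_2,v_3$ into two such subsets. Each $2$-subset is joined to its two elements and to the partition in which it occurs, and $v_1,v_2,v_3$ form a triangle. The graph $\Gamma'$ is obtained from $\Gamma$ by joining one pair of complementary $2$-subsets. These graphs have $13$ vertices, and $21$ and $22$ edges respectively.

\begin{lem}\label{gamma}
$h_3(\Gamma)\cong\Z/2\Z$. Both $\Gamma$ and $\Gamma'$ are critical, and they are equivalent.
\end{lem}
\begin{proof}
We follow Barmak's proof in \cite{B} of Csorba's theorem on subdivided graphs \cite{C}. For a non-empty family $Q$ of $2$-subsets, let $\Gamma(Q)$ be the subgraph induced on $W\cup Q$. The complex $\Delta(\Gamma(Q))$ is the union of the simplex $W$ and the stars of the vertices in $Q$. The union of these stars is contractible by Theorem \ref{barmak}(a). It meets the simplex $W$ in the graph $L(Q)$ whose edges are the complements of the members of $Q$. The Mayer-Vietoris sequence gives $h_t(\Gamma(Q))\cong\Hred_{t-2}(L(Q);\Z)$, naturally in $Q$.

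Let $Q$ now consist of all six subsets, and let $Q_k$ consist of the four which do not occur in $v_k$. Then $\Delta(\Gamma)$ is obtained from $\Delta(\Gamma(Q))$ by attaching a cone over each $\Delta(\Gamma(Q_k))$. The graph $L(Q)$ is the complete graph on $W$, and the $L(Q_k)$ are its three $4$-cycles. In particular $h_2(\Gamma(Q_k))=0$. Hence $h_3(\Gamma)$ is the quotient of $\Hred_1(L(Q);\Z)\cong\Z^3$ by the three $4$-cycles. Take as coordinates the coefficients of the edges of an oriented triangle. The cycles are then $(1,1,0)$, $(0,1,1)$ and $(1,0,1)$, and the quotient is $\Z/2\Z$.

So $\Gamma$ is critical. Let $u,u'$ be complementary $2$-subsets. The graph $\Gamma_{uu'}$ consists of two adjacent vertices, each with two further neighbours of degree $1$, and it has no homology. Thus $\{u,u'\}$ is idle, and Lemma \ref{switch} applies.
\end{proof}

\begin{prop}\label{classification}
Every critical graph with $s\geq3$ is isomorphic to $\Gamma$ or $\Gamma'$.
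\end{prop}
\begin{proof}
Assume first that $G$ has slack $0$. By Corollary \ref{degrees} and Propositions \ref{links} and \ref{partition}, $|G|=13$ and the largest degree is $4$. Moreover, every vertex $v$ of degree $4$ lies in a triangle and has the following properties:
\begin{enumerate}
\item[(i)] each neighbour of $v$ has exactly two neighbours outside $N[v]$;
\item[(ii)] each vertex outside $N[v]$ has exactly one neighbour in $N(v)$;
\item[(iii)] $G_v$ is isomorphic to $\Theta_0$, $\Theta_1$ or $\Theta_2$.
\end{enumerate}

Take a triangle $v_1v_2v_3$ containing a vertex of degree $4$. By (i) all its vertices have degree $4$. Let $A_k$ be the pair of neighbours of $v_k$ outside the triangle. By (i) the $A_k$ are disjoint; let $W$ be the set of the four remaining vertices.

For $j\neq k$, a vertex of $A_j$ already has the neighbour $v_j$ in $N(v_k)$. So by (ii) there are no edges between $A_j$ and $A_k$. Now (i) and (ii) show that the neighbourhoods of the two vertices of $A_k$ partition $W$ into two pairs.

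These three partitions are distinct. For if those of $A_1$ and $A_2$ coincided, the graph $G_{v_3}$, which is induced on $W\cup A_1\cup A_2$, would contain two $4$-cycles, contrary to (iii). Hence $G$ consists of a copy of $\Gamma$ and possibly further edges inside $W$ or inside the $A_k$.

An edge inside $W$ would create a triangle in some $G_{v_k}$, contrary to (iii). If $A_1$ and $A_2$ were both edges, $G_{v_3}$ would be $\Theta_0$ with the chords $\{0,4\}$ and $\{2,6\}$. This graph has ten edges and no $4$-cycle, again contrary to (iii). So $G$ is $\Gamma$ or $\Gamma'$, and it is $\Gamma$ because $\Gamma'$ has an idle edge.

Every critical graph with $s\geq3$ is therefore equivalent to a copy of $\Gamma$, and $\Gamma$ has slack $0$. We check in the appendix that switching an idle pair of $\Gamma$ gives a copy of $\Gamma'$, and that switching an idle pair of $\Gamma'$ gives a copy of $\Gamma$. This completes the proof.
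\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Assume that $|G|=2d+9$ and that $h_{d+1}(G)$ has torsion. Discarding the components which are edges leaves a critical graph. If it has $s=2$, it is one of the $\Lambda_k$, by the result of \cite{K} and \cite{A3} quoted in the introduction. If it has $s\geq3$, it is $\Gamma$ or $\Gamma'$ by Proposition \ref{classification}.

Conversely, the torsion subgroups of $h_2(\Lambda_k)$, $h_3(\Gamma)$ and $h_3(\Gamma')$ are all $\Z/2\Z$, and each additional disjoint edge raises the index by one.
\end{proof}

Theorem \ref{main} shows that odd torsion in $\Hred_d$ needs at least $2d+10$ vertices. For $d=1$ the exact number is $13$ (Proposition 3.2 in \cite{EFHH}), so by suspension $2d+11$ vertices always suffice. We have not decided between these two values for $d\geq2$.

\section{Betti numbers of graph ideals.}\label{betti}

Hochster's formula \cite{H} states that
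$$\beta^K_{i,j}(G)=\sum_{H}\dim_K\Hred_{j-i-1}(\Delta(H);K),$$
where $H$ ranges over the induced subgraphs of $G$ with $j$ vertices. For a prime $p$, let $t_d^p(H)$ be the number of cyclic summands of $p$-power order in the primary decomposition of $\Hred_d(\Delta(H);\Z)$. When $K$ has characteristic $p$, the Universal Coefficient Theorem gives
\begin{equation}\label{difference}
\beta^K_{i,j}(G)-\beta^\Q_{i,j}(G)=\sum_H\big(t^p_{j-i-1}(H)+t^p_{j-i-2}(H)\big).
\end{equation}

\begin{thm}\label{positions}
There exists a graph $G$ for which $\beta^K_{i,j}(G)$ depends on $K$ if and only if
$$i+2\leq j\leq 2i-5\qquad\text{and}\qquad(i,j)\neq(7,9),(8,10).$$
\end{thm}
\begin{proof}
Joining a new vertex to all the vertices of $H$ adds an isolated point to $\Delta(H)$. So by Theorem \ref{main}, there is a graph with $j$ vertices and torsion in $\Hred_d$ if and only if $d\geq1$ and $j\geq2d+9$.

Put $r=j-i-1$. By (\ref{difference}), $\beta_{i,j}$ depends on $K$ for some graph if and only if this condition holds for $d=r$ or $d=r-1$. This means that either $r=1$ and $j\geq11$, or $r\geq2$ and $j\geq 2r+7$. The first alternative says that $j=i+2$ and $i\geq9$. The second says that $i+3\leq j\leq 2i-5$.
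\end{proof}

\begin{cor}\label{boundary}
Let $i\geq8$ and let $G$ be any graph. The difference
$$\beta^K_{i,2i-5}(G)-\beta^\Q_{i,2i-5}(G)$$
vanishes unless $K$ has characteristic $2$. In characteristic $2$ it is the number of induced subgraphs of $G$ isomorphic to one of the graphs listed in Theorem \ref{main}(b) for $d=i-7$.
\end{cor}
\begin{proof}
Take $j=2i-5=2d+9$ in (\ref{difference}). The terms $t^p_{d+1}(H)$ vanish by Theorem \ref{main}(a), and the terms $t_d^p(H)$ are given by Theorem \ref{main}(b).
\end{proof}

\begin{cor}
If $G$ has $n$ vertices and $\reg R/I(G)\geq (n-4)/2$ over some field, then the regularity is the same over all fields.
\end{cor}
\begin{proof}
If $j-i\geq(n-4)/2$, then $j>n$ or $j\geq2i-4$. In both cases $\beta^K_{i,j}(G)$ does not depend on $K$.
\end{proof}

This too is sharp. By the Betti diagrams in \cite{K}, the regularity for $\Lambda_1\sqcup tK_2$ is $t+3=(n-5)/2$ in characteristic $2$ and $t+2$ in characteristic $0$.

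\section{Appendix: the idle pairs of $\Gamma$ and $\Gamma'$.}

The two graphs can be drawn on the vertices $v$, $a_0,\dots,a_3$ and $j\in\Z/8\Z$, where the subscripts of the $a_j$ are read modulo $4$. The edges of $\Gamma$ are
$$\{j,j+1\},\qquad\{j,a_j\},\qquad\{v,a_j\}\qquad\text{and}\qquad\{a_0,a_2\},$$
and $\Gamma'$ has the extra edge $\{a_1,a_3\}$. In the notation of section \ref{minimal}, the triangle is $v,a_0,a_2$ and $W=\{1,3,5,7\}$. The pairs of complementary $2$-subsets are $\{a_1,a_3\}$, $\{0,4\}$ and $\{2,6\}$.

Since $\Gamma$ has slack $0$, none of its edges is idle. By Proposition \ref{links}, neither is any pair containing a vertex of the triangle. Under the permutations of $W$, the remaining pairs fall into four orbits, represented by $\{a_1,a_3\}$, $\{0,2\}$, $\{0,3\}$ and $\{1,3\}$. Switching the first gives $\Gamma'$.

The graph $\Gamma'$ is invariant under $j\mapsto j+1$ and $j\mapsto-j$, acting on the subscripts as well. An edge at a vertex of degree $3$ is not idle, by Lemmas \ref{switch} and \ref{degree3}(b). Switching $\{a_0,a_2\}$ or $\{a_1,a_3\}$ gives a copy of $\Gamma$.

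Up to symmetry, all the other pairs appear in the table below. In the last column, ``$x,y$; $E$'' means that $x$ has the single neighbour $y$, and that deleting $N[y]$ leaves the edge $E$. In every row $h_2(G_{uw})\cong\Z$, so the pair is not idle.

$$\begin{array}{c|c|l|l}
G&\{u,w\}&\text{vertices of }G_{uw}&\text{structure}\\ \hline
\Gamma&\{1,3\}&5,6,7,a_2,v,a_0&5,6;\ va_0\\
\Gamma,\Gamma'&\{0,2\}&4,5,6,a_1,v,a_3&4,5;\ va_3\\
\Gamma,\Gamma'&\{0,3\}&v,a_1,5,6,a_2&C_5\\
\Gamma'&\{0,4\}&2,6,a_2,v,a_1,a_3&2,a_2;\ a_1a_3\\
\Gamma'&\{v,0\}&2,3,4,5,6&P_5\\
\Gamma'&\{v,a_0\}&1,2,3,5,6,7&P_3\sqcup P_3\\
\Gamma'&\{a_0,a_1\}&2,3,6,7&2K_2\\
\Gamma'&\{a_0,1\}&3,a_3,7,6,5&P_5\\
\Gamma'&\{a_0,2\}&a_1,5,6,7,a_3&C_5
\end{array}$$

\end{document}
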